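\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\dg}{\sqsubseteq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Secret Sharing over Degraded Compound Broadcast Channels:\\[2pt]
The Rate-Equivocation Region}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The sharing of several secrets over a noisy broadcast channel is studied. Zou, Liang, Lai and Shamai solved this problem for a degraded chain of receivers in which each receiver decodes one more secret than its predecessor and learns nothing about the later ones. Here each receiver of the chain is replaced by an arbitrary finite group, each level may carry any number of secrets, and the equivocation of every set of secrets at every receiver is taken into account. The entire rate-equivocation region is characterized for discrete memoryless and for Gaussian multiple-input multiple-output (MIMO) channels. This gives the strong secrecy capacity region for every pattern of secrecy constraints. In particular, it settles the Gaussian MIMO degraded compound multi-receiver wiretap channel, which Ekrem and Ulukus solved for a single user in the middle group. The Gaussian converse rests on a new extremal inequality. Two examples show that the degradedness assumption cannot be relaxed in either of the usual ways: the region of Zou et al.\ is not the capacity region for three receivers in the less noisy order, and the Gaussian region is not the capacity region for two groups that are only pairwise degraded. As an application, the secret sharing capacity region of a single-antenna dealer is obtained for any number of secrets with arbitrary access structures.
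\end{abstract}

\section{Introduction}

A secret sharing scheme lets certain coalitions of participants reconstruct a secret and keeps it hidden from others. When the shares are the outputs of a noisy broadcast channel, each coalition acts as one receiver, and the design of the scheme becomes a wiretap coding problem in the sense of \cite{Wyner,CK}. Zou, Liang, Lai and Shamai \cite{ZLLS} developed this point of view. Their main result is the secrecy capacity region of a degraded $K$-receiver channel, discrete memoryless or Gaussian MIMO, in which receiver $k$ decodes $W_1,\ldots,W_k$ and is ignorant of $W_{k+1},\ldots,W_K$.

That model is special in two respects. First, it has one fixed pattern of secrecy constraints. Other patterns have been treated one at a time. In \cite{ZLLPS}, the capacity region of the discrete memoryless channel was found when $W_k$ is hidden only from receivers $1,\ldots,k-2$, and the extension to wider gaps was discussed. Individual secrecy against an external eavesdropper was studied in \cite{MSB}. The equivocations of all sets of messages were characterized in \cite{MH} for one legitimate receiver and one eavesdropper.

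Second, each level has one receiver, whereas a secret usually has many qualified coalitions whose channels are not comparable. Without secrecy, degraded groups of receivers were studied in \cite{WLSSV,ChongLiang}. Ekrem and Ulukus \cite{EU} added secrecy for three groups, the weakest consisting of eavesdroppers, and considered two secrecy patterns. For the Gaussian MIMO channel, they determined the capacity regions when the middle group has one user. For the first pattern they also assumed one eavesdropper. To our knowledge, the general case has remained open.

In this paper, we remove both restrictions. We allow any number of groups, of any sizes, and any number of messages. We determine all tuples of rates and equivocations that can be achieved together (Theorems \ref{th:dmc} and \ref{th:mimo}). The code is a superposition code in which each message is a linear hash of the layers that its receivers decode. The main difficulty is the Gaussian converse. A middle group decodes one layer and eavesdrops on the next, so one covariance matrix must give the correct bounds for all of its mutually incomparable members. Theorem \ref{th:ext} provides such a matrix.

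We then ask whether the degradedness assumption can be weakened. For two receivers, the less noisy order suffices \cite{CK}. For groups, the assumption of \cite{WLSSV,EU} places a fictitious receiver between consecutive groups, and it is noted in \cite{EU} that pairwise degradedness might be the more natural condition. Theorem \ref{th:counter} shows that the capacity formulas fail under each of these weaker assumptions.

Section \ref{sec:model} describes the model and states the results. Section \ref{sec:app} applies them to secret sharing, and Section \ref{sec:con} concludes. The main proofs are in the appendices.

\section{Broadcast Channel with Layered Groups of Receivers}\label{sec:model}

\subsection{System Model}

A transmitter sends $X$ over a memoryless channel to $N$ receivers, which are partitioned into nonempty groups $\cV_1,\ldots,\cV_K$. Receiver $v$ observes $Y_v$. We write $Y\dg Y'$ if the channel $P_{Y|X}$ is the channel $P_{Y'|X}$ followed by some other channel. As in \cite{WLSSV,EU}, the channel is called \emph{degraded} if there are fictitious outputs $Y_1^*,\ldots,Y_{K-1}^*$ such that
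\begin{equation}\label{eq:deg}
Y_{k-1}^*\dg Y_v\dg Y_k^*\qquad\text{for all } v\in\cV_k,\ 1\le k\le K,
\end{equation}
where $Y_0^*$ is constant and $Y_K^*=X$. No order is assumed within a group. If every group has one member, \eqref{eq:deg} is the usual degraded chain. In the discrete memoryless channel all alphabets are finite. It is convenient to add a group $\cV_0=\{0\}$ whose only member has a constant output.

There are finitely many independent uniform messages $W_m$, $m\in\cM$. Message $m$ has a \emph{level} $d(m)\in\{1,\ldots,K\}$ and must be decoded by all receivers in the groups $\cV_k$ with $k\ge d(m)$. A level may have several messages or none. For $T\subseteq\cM$, let
\[
W_T=(W_m)_{m\in T},\qquad R(T)=\sum_{m\in T}R_m,\qquad
T_{\le b}=\{m\in T:d(m)\le b\},\qquad T_{>b}=T\setminus T_{\le b}.
\]

A code of length $n$ consists of message sets $\mathcal W_m$, a stochastic encoder, and a decoder for each receiver. A nonnegative tuple $(R_m,\Delta_{v,T})$ is \emph{achievable} if there is a sequence of codes such that $\frac1n\log|\mathcal W_m|\to R_m$, the error probability of every receiver tends to zero, and
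\[
\liminf_{n\to\infty}\tfrac1nH(W_T|Y_v^n)\ge\Delta_{v,T}\qquad\text{for every receiver $v$ and every }T\subseteq\cM .
\]
The achievable tuples form the \emph{rate-equivocation region}.

A \emph{secrecy pattern} $\cS$ is any set of pairs $(v,T)$. Weak secrecy requires $\frac1nI(W_T;Y_v^n)\to0$ for all $(v,T)\in\cS$, and strong secrecy requires $I(W_T;Y_v^n)\to0$. The leakage rate in \cite{ZLLS} is conditioned on the messages that the receiver decodes. By Fano's inequality, this gives the same notion of weak secrecy.

In the Gaussian MIMO channel, $Y_v=H_vX+Z_v$, where $H_v$ is an arbitrary real matrix and $Z_v\sim\mathcal N(0,\Sigma_v)$ with $\Sigma_v\succ0$. The input satisfies $\frac1n\sum_t\E[X_tX_t^\top]\preceq S$ for a given $S\succ0$. The output $Y_v$ is equivalent to $G_v^{1/2}X+Z$, where $Z$ is standard Gaussian and $G_v=H_v^\top\Sigma_v^{-1}H_v$. This channel is called degraded if there are matrices $G_0^*=0,G_1^*,\ldots,G_{K-1}^*$ with
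\begin{equation}\label{eq:degG}
G_{k-1}^*\preceq G_v\preceq G_k^*\qquad\text{for all }v\in\cV_k,
\end{equation}
the upper bound being omitted for $k=K$. Then \eqref{eq:deg} holds with $Y_k^*=(G_k^*)^{1/2}X+Z$.

\subsection{Characterization of the Rate-Equivocation Region}

Consider a Markov chain $U_1\to\cdots\to U_{K-1}\to X$, and let $U_0$ be constant and $U_K=X$. Put $a_v(k)=I(X;Y_v|U_k)$, so that $I(U_b;Y_v|U_j)=a_v(j)-a_v(b)$ for $j\le b$. For $v\in\cV_j$, $0\le j\le K$, define
\begin{equation}\label{eq:F}
r_k=\min_{w\in\cV_k}\big[a_w(k-1)-a_w(k)\big],\qquad
F_v(b)=\begin{cases}\displaystyle\sum_{k=j+1}^b r_k-\big[a_v(j)-a_v(b)\big],&b>j,\\[2pt]0,&b\le j.\end{cases}
\end{equation}
Thus $r_k$ is the rate of layer $k$ of a superposition code, and $F_0(b)=r_1+\cdots+r_b$. The number $F_v(b)$ is the uncertainty of receiver $v$ about the first $b$ layers.

\begin{theorem}\label{th:dmc}
For the degraded discrete memoryless channel, a tuple $(R_m,\Delta_{v,T})$ is achievable if and only if, for some chain $U_1\to\cdots\to U_{K-1}\to X$,
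\begin{align}
R(\cM_{\le b})&\le F_0(b),&&1\le b\le K,\label{eq:rate}\\
\Delta_{v,T}&\le R(T_{>b})+F_v(b),&&0\le b\le K,\ \text{all } v,T.\label{eq:equiv}
\end{align}
For every pattern $\cS$, the weak and strong secrecy capacity regions coincide. They consist of the rate tuples that satisfy, for some chain, \eqref{eq:rate} and
\begin{equation}\label{eq:sec}
R(T_{\le b})\le F_v(b),\qquad 1\le b\le K,\ (v,T)\in\cS.
\end{equation}
It suffices to let $U_k$ take $(|\mathcal X|+NK)^k$ values.
\end{theorem}
\begin{proof}
See Appendix \ref{app:ach} for achievability and Appendix \ref{app:conv} for the converse.
\end{proof}

Once the chain and the rates are fixed, one sequence of codes attains all the bounds \eqref{eq:equiv} together. Messages and unused code indices serve as keys for one another through the hash functions, so no rate splitting is needed.

\begin{theorem}\label{th:mimo}
For the degraded Gaussian MIMO channel, the rate-equivocation region and the weak and strong secrecy capacity regions are given by \eqref{eq:F}--\eqref{eq:sec} with
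\begin{equation}\label{eq:gauss}
a_v(k)=\tfrac12\log|I+S_kG_v|,
\end{equation}
where the union is over all matrices $S=S_0\succeq S_1\succeq\cdots\succeq S_K=0$.
\end{theorem}
\begin{proof}
Let $U_k$ be the sum of the first $k$ of $K$ independent vectors with laws $\mathcal N(0,S_{i-1}-S_i)$, $1\le i\le K$. This chain gives \eqref{eq:gauss}. Achievability follows from Proposition \ref{prop:ach} in Appendix \ref{app:ach}, after multiplying all $S_k$ by a factor that increases to one. The converse is in Appendix \ref{app:mimo}.
\end{proof}

\begin{corollary}\label{cor:layer}
Suppose that level $k$ has one message $W_k$, and that $(W_{j+1},\ldots,W_K)$ must be hidden from every receiver in $\cV_j$, for each $j$. In both channel models, the secrecy capacity region is the union of the sets
\begin{equation}\label{eq:layer}
R_k\le\min_{v\in\cV_k}\big[a_v(k-1)-a_v(k)\big]-\max_{w\in\cV_{k-1}}\big[a_w(k-1)-a_w(k)\big],\qquad 1\le k\le K .
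\end{equation}
\end{corollary}
\begin{proof}
These are the constraints of \eqref{eq:rate} and \eqref{eq:sec} for $v\in\cV_j$ and $b=j+1$. The others follow by summation, because $I(U_k;Y_v|U_{k-1})\le\max_{w\in\cV_{k-1}}I(U_k;Y_w|U_{k-1})$ whenever $v\in\cV_j$ and $j<k$.
\end{proof}

\begin{remark}
With one receiver per group, Corollary \ref{cor:layer} gives the three capacity theorems of \cite{ZLLS}. With $K=3$ and $R_1=0$, it solves the second scenario of \cite{EU} for groups of any size. Their first scenario, now with any number of eavesdroppers, is the pattern $\{(v,\{2,3\}):v\in\cV_1\}$. Secrecy outside a range of $g$ levels is the pattern $\{(j,\{j+g,\ldots,K\}):j\ge1\}$ on a chain of receivers $1,\ldots,K$. Hence Theorems \ref{th:dmc} and \ref{th:mimo} cover the model of \cite{ZLLPS} for every $g$, and also its MIMO version.
\end{remark}

We next state the inequality behind Theorem \ref{th:mimo}. For a pair $(U,X)$ with $\E\|X\|^2<\infty$ and a matrix $G\succeq0$, let $Y_G=G^{1/2}X+Z$ with independent standard Gaussian noise, and put
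\[
\mathcal I(G)=I(X;Y_G|U),\qquad M(G)=\E\,\Cov(X|U,Y_G),\qquad \Pi(G)=M(G)^{-1}-G .
\]

\begin{theorem}\label{th:ext}
Suppose that $M(G)\succ0$ for all $G\succeq0$, and let $0\prec G_0\preceq G_1$. There is a matrix $P\succ0$ with $\Pi(G_0)\preceq P\preceq\Pi(G_1)$ such that $e(G)=\mathcal I(G)-\frac12\log|I+P^{-1}G|$ satisfies
\begin{align*}
e(G)&\ge e(G_0)=e(G_1)&&\text{if } G_0\preceq G\preceq G_1,\\
e(G)&\le e(G_0)=e(G_1)&&\text{if } 0\prec G\preceq G_0\ \text{ or }\ G\succeq G_1 .
\end{align*}
\end{theorem}
\begin{proof}
See Appendix \ref{app:mimo}.
\end{proof}

The scalar case is essentially known \cite{EU}, and is closely related to the single crossing property of \cite{GWSV}. For matrices, \cite{EU} obtains the equality at two points together with the inequalities outside the interval, and \cite{BPPS} treats parallel channels. The new part is the first line, which holds with the same $P$ on the whole matrix interval.

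\subsection{Weaker Orderings of the Receivers}

Recall that $Y'$ is \emph{less noisy} than $Y$ if $I(U;Y')\ge I(U;Y)$ for all pairs $(U,X)$.

\begin{theorem}\label{th:counter}
\begin{enumerate}
\item[(a)] There is a three-receiver channel with four input symbols, in which $Y_3$ is less noisy than $Y_2$ and $Y_2$ is less noisy than $Y_1$, with the following property. Every point of the region \eqref{eq:layer} has $R_2+R_3\le1/6$ bit, but $R_2+R_3=7/36$ bit is achievable with strong layered secrecy.
\item[(b)] There is a Gaussian channel with three transmit antennas and two groups, with $G_v\preceq G_w$ for all $v\in\cV_1$ and $w\in\cV_2$, whose capacity region contains points outside the convex hull of the region of Theorem \ref{th:mimo}. This happens with one message per level and no secrecy constraint.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:counter}.
\end{proof}

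Three is the smallest possible number of receivers in (a), by \cite{CK}. Part (b) shows that the fictitious receiver cannot be dropped from the Gaussian results of \cite{WLSSV} either.

\section{Application to Sharing Multiple Secrets}\label{sec:app}

Let the participants observe the coordinates of $Y=HX+Z$, where $Z\sim\mathcal N(0,\Sigma)$ and $\Sigma\succ0$. Following \cite{ZLLS}, we regard a coalition $A$ as one receiver. Its matrix is $G_A=H_A^\top\Sigma_A^{-1}H_A$, where $H_A$ and $\Sigma_A$ are the submatrices indexed by $A$. This matrix is nondecreasing in $A$. We do not need $H$ to be square or invertible.

\begin{corollary}\label{cor:rank}
Let $\emptyset=\cP_0\subseteq\cP_1\subseteq\cdots\subseteq\cP_K$ be sets of participants, and let $\cV_k$ be any nonempty family of coalitions $A$ with $\cP_{k-1}\subseteq A\subseteq\cP_k$. Suppose that the coalitions in $\cV_k$ must recover all secrets of level at most $k$. For every secrecy pattern on these coalitions, the secret sharing capacity region is given by Theorem \ref{th:mimo} with the matrices $G_A$.
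\end{corollary}
\begin{proof}
Condition \eqref{eq:degG} holds with $G_k^*=G_{\cP_k}$.
\end{proof}

For example, the participants may be divided into ranks, with the $k$th secret available to all participants of the first $k-1$ ranks together with any $t_k$ participants of rank $k$. The problem solved in \cite{ZLLS} has one participant in each rank.

If the dealer has one antenna, no structure is needed. Let $\gamma_1<\cdots<\gamma_K$ be the distinct values of the scalars $G_A$ over the nonempty coalitions, and let $\gamma_0=0$. Define $j(A)$ by $G_A=\gamma_{j(A)}$.

\begin{corollary}\label{cor:siso}
Let the dealer have one antenna and power $S$. Let secret $m$ have an arbitrary nonempty family $\mathcal A_m$ of qualified coalitions, and put $d(m)=\min_{A\in\mathcal A_m}j(A)$. Let $\cS$ be an arbitrary set of pairs $(B,T)$ such that coalition $B$ must learn nothing about $W_T$. A rate tuple is achievable if and only if there are numbers $S=S_0\ge\cdots\ge S_K=0$ such that, for $1\le b\le K$ and $(B,T)\in\cS$,
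\[
R(\cM_{\le b})\le f_0(b),\qquad R(T_{\le b})\le f_{j(B)}(b).
\]
Here $f_j(b)=0$ for $b\le j$, and otherwise
\[
f_j(b)=\frac12\sum_{k=j+1}^b\log\frac{1+\gamma_kS_{k-1}}{1+\gamma_kS_k}-\frac12\log\frac{1+\gamma_jS_j}{1+\gamma_jS_b}.
\]
\end{corollary}
\begin{proof}
A coalition with $j(A)\ge d(m)$ can simulate the output of a qualified coalition for secret $m$. So the decoding requirements are those of Theorem \ref{th:mimo} with $\cV_k=\{A:j(A)=k\}$ and $G_k^*=\gamma_k$.
\end{proof}

\section{Conclusion}\label{sec:con}

We have characterized the rate-equivocation region of degraded compound broadcast channels, and with it the capacity region for every secrecy pattern. We have also shown that the formulas do not survive two natural relaxations of degradedness. The true capacity regions under those relaxations are not determined here. In particular, we do not know whether Theorem \ref{th:dmc}, with unrestricted auxiliary variables, holds for pairwise degraded groups. Arbitrary access structures for a dealer with several antennas also remain open.

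\appendix
\bigskip\noindent{\Large\bf Appendix}

\section{Achievability Proof of Theorem \ref{th:dmc}}\label{app:ach}

Logarithms in this appendix are to base 2. We use only the following consequence of \eqref{eq:deg}: for $v\in\cV_j$ and every $k$,
\begin{equation}\label{eq:star}
I(U_k;Y_v|U_{k-1})\ge r_k\ \text{ if } j\ge k,\qquad I(U_k;Y_v|U_{k-1})\le r_k\ \text{ if } j<k .
\end{equation}

\begin{proposition}\label{prop:ach}
Fix a chain that satisfies \eqref{eq:star}. Suppose that it has finite alphabets or, for the Gaussian channel, that it is jointly Gaussian with $\E[XX^\top]\prec S$. Then every tuple satisfying \eqref{eq:rate} and \eqref{eq:equiv} is achievable. The codes can be chosen so that $I(W_T;Y_v^n)\to0$ for every pair $(v,T)$ that satisfies \eqref{eq:sec}.
\end{proposition}

The construction is a layered version of secure multiplex coding \cite{MH}, and the leakage estimate follows the privacy amplification argument of \cite{BBCM}. We call an event \emph{negligible} if its probability is exponentially small in $n$. Fix $\delta>0$, and put
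\[
\kappa=(2K+5)\delta,\qquad \lambda_k=\lfloor n(r_k-\delta)^+\rfloor,\qquad \nu_m=\lfloor n(R_m-2\kappa)^+\rfloor,\qquad \nu(T)=\sum_{m\in T}\nu_m .
\]
Note that
\begin{equation}\label{eq:slack}
\nu(T)>0\quad\Longrightarrow\quad \nu(T)\le n(R(T)-2\kappa).
\end{equation}

\emph{Random codebook generation:} Layer $k$ has an index $l_k\in\mathbb F_2^{\lambda_k}$, and we write $l^k=(l_1,\ldots,l_k)$. Draw the words $u_k^n(l^k)$ independently from $P_{U_k|U_{k-1}}^n(\cdot|u_{k-1}^n(l^{k-1}))$, and call the codebook $\cC$. For each $m$, draw an independent uniform binary matrix $A_m$ with $\nu_m$ rows and $\lambda_1+\cdots+\lambda_{d(m)}$ columns. Let $A$ be the linear map $l^K\mapsto(A_ml^{d(m)})_{m\in\cM}$.

\emph{Encoding:} Given $w_m\in\mathbb F_2^{\nu_m}$, $m\in\cM$, choose $L^K$ uniformly among the solutions of $Al^K=(w_m)_m$, and send $u_K^n(L^K)$.

This requires $A$ to be onto. Consider a nonzero linear combination of its rows in which the highest level that occurs is $b$. It vanishes with probability $2^{-(\lambda_1+\cdots+\lambda_b)}$. There are at most $2^{\nu(\cM_{\le b})}$ such combinations, and none if $\nu(\cM_{\le b})=0$. By \eqref{eq:rate} and \eqref{eq:slack}, $A$ is onto except on a negligible event.

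When $A$ is onto, $L^K$ is uniform. We may therefore analyze the experiment in which $L^K$ is uniform and independent of $(\cC,A)$, and $W_m=A_mL^{d(m)}$.

\emph{Decoding and error probability:} A receiver in $\cV_j$ treats $k=1,\ldots,j$ in turn. If $\lambda_k>0$, it looks for the unique $l_k$ with
\[
\log\frac{P^n_{Y|U_k}(y^n|u_k^n(l^k))}{P^n_{Y|U_{k-1}}(y^n|u_{k-1}^n(l^{k-1}))}>\lambda_k+\frac{n\delta}2 .
\]
By \eqref{eq:star} and the Chernoff bound, the true index passes this test except on a negligible event. By Markov's inequality, each wrong index passes with probability at most $2^{-\lambda_k-n\delta/2}$. So the error event is negligible, and the receiver computes its messages from $L^j$.

\emph{Analysis of equivocation:} Fix $v\in\cV_j$ and write $Y=Y_v$. Let $\pi_b$ be the posterior probability, given $(Y^n,\cC)$, of the true value of $L^b$.

\begin{lemma}\label{lem:post}
Except on a negligible event, $\pi_b\le2^{-n(F_v(b)-\kappa)}$ for all $0\le b\le K$.
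\end{lemma}
\begin{proof}
This is trivial for $b\le j$, so let $b>j$. Let $p_c$ be the conditional density of the output given $(L^c,\cC)$, evaluated at $Y^n$. Let $q_c=P^n_{Y|U_c}(Y^n|u_c^n(L^c))$. The transmitted words and $Y^n$ are jointly i.i.d. By the Chernoff bound, except on a negligible event,
\begin{equation}\label{eq:typ}
q_c\le q_{c'}\,2^{n(I(U_c;Y|U_{c'})+\delta)}\qquad\text{for all } j\le c'\le c\le K .
\end{equation}
Also $\E[q_j/p_j]\le1$, so $p_j\ge2^{-n\delta}q_j$ except on a negligible event.

The number $p_b$ is the average of $P^n_{Y|X}(Y^n|u_K^n(l^K))$ over all $l^K$ with $l^b=L^b$. Condition on $L^K$, the transmitted words and $Y^n$. If $l^K$ agrees with $L^K$ in exactly its first $c$ indices, the corresponding term has mean $q_c$. Hence the conditional mean of $p_b$ is at most
\[
\sum_{c=b}^K2^{-(\lambda_{b+1}+\cdots+\lambda_c)}q_c\le K2^{K+n(K+1)\delta}q_b .
\]
Here we used \eqref{eq:typ} and $I(U_c;Y|U_b)\le r_{b+1}+\cdots+r_c$, which follows from \eqref{eq:star}. By Markov's inequality, $p_b\le K2^{K+n(K+2)\delta}q_b$ except on a negligible event.

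Finally, $\pi_b$ is at most the posterior probability of $(L_{j+1},\ldots,L_b)$ given $(L^j,Y^n,\cC)$. Thus, using \eqref{eq:typ} once more,
\[
\pi_b\le2^{-(\lambda_{j+1}+\cdots+\lambda_b)}\frac{p_b}{p_j}\le K4^K2^{-n(F_v(b)-(2K+4)\delta)} .
\]
This gives the claim for large $n$.
\end{proof}

Fix $T$, and let $p$ be the posterior probability, given $(Y^n,\cC,A)$, of the true value of $W_T$. Let $\tilde\pi_b\le\pi_b$ be the posterior mass of the tuples that agree with $L^K$ in exactly their first $b$ indices. Then $\sum_b\tilde\pi_b=1$. Such a tuple gives the true value of $W_T$ with probability $2^{-\nu(T_{>b})}$ over the choice of $A$. Therefore
\begin{equation}\label{eq:hash}
\E[p\,|\,L^K,Y^n,\cC]=\sum_{b=0}^K\tilde\pi_b\,2^{-\nu(T_{>b})}.
\end{equation}
By Lemma \ref{lem:post} and Markov's inequality, except on a negligible event,
\begin{equation}\label{eq:minent}
-\log p\ge\min_{0\le b\le K}\big[nF_v(b)+\nu(T_{>b})\big]-2n\kappa .
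\end{equation}
For fixed $(\cC,A)$, the equivocation $H(W_T|Y^n)$ is the mean of the nonnegative variable $-\log p$.

\emph{Analysis of leakage:} Suppose that $(v,T)$ satisfies \eqref{eq:sec}. Jensen's inequality and \eqref{eq:hash} give
\[
0\le\nu(T)-H(W_T|Y^n,\cC,A)\le\E\log\Big(1+\sum_{b:\,\nu(T_{\le b})>0}\pi_b\,2^{\nu(T_{\le b})}\Big).
\]
By Lemma \ref{lem:post} and \eqref{eq:slack}, the sum is at most $K2^{-n\kappa}$ except on a negligible event. The logarithm is always $O(n)$. So the right side tends to zero.

\emph{Choice of a code:} In the Gaussian case, the empirical covariance of each codeword converges in $L^1$ to $\E[XX^\top]\prec S$. So the codebook meets the input constraint with probability tending to one. By Markov's inequality, we can now fix $(\cC,A)$ for each $n$ so that $A$ is onto, the input constraint holds, and the following finitely many nonnegative quantities tend to zero: the error probabilities, the probabilities that \eqref{eq:minent} fails, and the differences $\nu(T)-H(W_T|Y_v^n)$ for the pairs satisfying \eqref{eq:sec}. These codes attain the required rates and equivocations up to $O(\delta)$. Letting $\delta\to0$ slowly proves Proposition \ref{prop:ach}. \qed

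\section{Converse Proof of Theorem \ref{th:dmc}}\label{app:conv}

Formula \eqref{eq:F} makes sense for any real array $a=(a_v(k))$, and we denote its value by $F_v(b)[a]$. We say that $a'$ \emph{dominates} $a$ if
\begin{equation}\label{eq:dom}
a_v(k)-a_w(k)\le a'_v(k)-a'_w(k)\qquad\text{for all } 0\le k\le K,\ w\in\cV_k,\ v\notin\cV_k .
\end{equation}

\begin{lemma}\label{lem:dom}
If $a'$ dominates $a$, then $F_v(b)[a]\le F_v(b)[a']$ for all $v$ and $b$.
\end{lemma}
\begin{proof}
Let $v_j=v\in\cV_j$ and $b>j$. Regrouping \eqref{eq:F}, we see that $F_v(b)[a]$ is the minimum, over $v_k\in\cV_k$ for $j<k\le b$, of
\[
\sum_{k=j}^{b-1}\big[a_{v_{k+1}}(k)-a_{v_k}(k)\big]+\big[a_{v_j}(b)-a_{v_b}(b)\big].
\]
Every bracket has the form of the left side of \eqref{eq:dom}.
\end{proof}

Consider a sequence of codes with vanishing error probability. Let $V_k=W_{\cM_{\le k}}$, and put $\alpha_v(k)=\frac1nI(X^n;Y_v^n|V_k)$. By Fano's inequality, $H(V_k|Y_w^n)=o(n)$ for $w\in\cV_k$. Hence
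\[
H(V_k|V_{k-1})\le\min_{w\in\cV_k}I(V_k;Y_w^n|V_{k-1})+o(n)=n\min_{w\in\cV_k}[\alpha_w(k-1)-\alpha_w(k)]+o(n).
\]
For $v\in\cV_j$ and $b>j$, it follows that
\begin{equation}\label{eq:multi}
H(V_b|Y_v^n)\le H(V_b|V_j)-I(V_b;Y_v^n|V_j)+o(n)\le nF_v(b)[\alpha]+o(n).
\end{equation}
For $b\le j$, the outer inequality is Fano's. Taking $v=0$ gives \eqref{eq:rate} for the array $\alpha$, up to $o(1)$. Since $H(W_T|Y_v^n)\le H(W_{T_{>b}})+H(V_b|Y_v^n)$, we also get \eqref{eq:equiv}. Weak secrecy means $\Delta_{v,T}=R(T)$, which turns \eqref{eq:equiv} into \eqref{eq:sec}.

It remains to dominate $\alpha$ by the array of a single-letter chain. As in \cite{ZLLS,EU}, we use past and future outputs. For $1\le k<K$, let
\[
U_{k,t}=\big(V_k,\ Y^*_{k,1},\ldots,Y^*_{k,t-1},\ Y^*_{k-1,t+1},\ldots,Y^*_{k-1,n}\big).
\]
By \eqref{eq:deg}, $U_{k-1,t}$ can be generated from $U_{k,t}$ with the correct joint law with $X_t$. Let $Q$ be uniform on $\{1,\ldots,n\}$. Then $U_k=(Q,U_{k,Q})$ and $X=X_Q$ can be realized as a Markov chain. Let $a$ be its array.

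Write $D_{v,w}(X|V)=I(X;Y_v|V)-I(X;Y_w|V)$. If $Y_w\dg Y_v$ and $V\to V'\to X$, then
\begin{equation}\label{eq:mono}
D_{v,w}(X|V)-D_{v,w}(X|V')=I(V';Y_v|V)-I(V';Y_w|V)\ge0 .
\end{equation}
Telescoping the sequence $I(X^n;Y_v^t,Y_{w,t+1}^n|V_k)$, $0\le t\le n$, gives the identity (cf.\ \cite{CK})
\begin{equation}\label{eq:tele}
n[\alpha_v(k)-\alpha_w(k)]=\sum_{t=1}^nD_{v,w}\big(X_t\,|\,V_k,Y_v^{t-1},Y_{w,t+1}^n\big).
\end{equation}

We verify \eqref{eq:dom}. Let $1\le k<K$ and $w\in\cV_k$.
\begin{itemize}
\item If $v$ is in a higher group, then $Y_k^*\dg Y_v$ and $Y_{k-1}^*\dg Y_w$. So $U_{k,t}$ can be generated from the conditioning variables in \eqref{eq:tele}. By \eqref{eq:mono}, $\alpha_v(k)-\alpha_w(k)\le a_v(k)-a_w(k)$.
\item If $v$ is in a lower group, exchange $v$ and $w$ in \eqref{eq:mono} and \eqref{eq:tele}. Now $Y_w\dg Y_k^*$ and $Y_v\dg Y_{k-1}^*$, so the conditioning variables can be generated from $U_{k,t}$. Hence $\alpha_w(k)-\alpha_v(k)\ge a_w(k)-a_v(k)$.
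\end{itemize}
For $k=0$, \eqref{eq:dom} is the bound $I(X^n;Y_v^n)\le nI(X;Y_v)$. For $k=K$, it follows from $a_v(K)=0$ and $Y_v\dg Y_w$. Thus $a$ dominates $\alpha$, and Lemma \ref{lem:dom} applies. Up to this point the argument is also valid for the Gaussian channel, where it gives $\E[XX^\top]\preceq S$.

To bound the alphabets, replace $U_k$ by $(U_1,\ldots,U_k)$, which does not change the array. Take $k=1,\ldots,K-1$ in turn. For each value of $U_{k-1}$, the conditional law of $X$ and the conditional values of $I(X;Y_v|U_i)$, $k\le i<K$, are linear in the conditional law of $U_k$. By Carath\'eodory's theorem, they are preserved by a law with at most $|\mathcal X|+NK$ atoms. The resulting chains form a compact set, and passing to a convergent subsequence in $n$ removes the $o(1)$ terms. \qed

\section{Proof of Theorem \ref{th:ext} and Converse for Theorem \ref{th:mimo}}\label{app:mimo}

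Logarithms in this appendix are natural.

\subsection{Preliminaries}

\begin{lemma}[\cite{PV,RPD}]\label{lem:grad}
On the positive definite cone, $\mathcal I$ is continuously differentiable and $\nabla\mathcal I(G)=\frac12M(G)$.
\end{lemma}
The cited results are for constant $U$. The conditional form follows by dominated convergence, since the error matrix given $U=u$ is at most $\E[XX^\top|U=u]$.

For a symmetric matrix $P$, define
\[
N_P(G)=(P+G)M(G)(P+G)-(P+G).
\]
If $P+G\succ0$ and $M(G)\succ0$, then
\begin{equation}\label{eq:sign}
N_P(G)\succeq0\iff P\succeq\Pi(G),\qquad N_P(G)\preceq0\iff P\preceq\Pi(G).
\end{equation}

\begin{lemma}\label{lem:N}
If $0\preceq G\preceq G'$, then $N_P(G')\preceq N_P(G)$. If $M$ is positive definite everywhere, then also $\Pi(G')\succeq\Pi(G)\succeq M(0)^{-1}$.
\end{lemma}
\begin{proof}
Let $\Lambda=G'-G$. The observation $Y_G$ is equivalent to $\tilde Y=GX+Z_G$ with $Z_G\sim\mathcal N(0,G)$. Let $\hat Y=\Lambda X+Z_\Lambda$ with independent noise $Z_\Lambda\sim\mathcal N(0,\Lambda)$. The sum $\tilde Y+\hat Y$ is a sufficient statistic for $X$ and is equivalent to $Y_{G'}$. Consider
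\[
\xi=(P+G')X-\tilde Y-\hat Y=(P+G)X-\tilde Y-Z_\Lambda .
\]
By the first expression, the error matrix of $\xi$ given $(U,\tilde Y,\hat Y)$ is $(P+G')M(G')(P+G')$. By the second, its error matrix given $(U,\tilde Y)$ is $(P+G)M(G)(P+G)+\Lambda$. The former is at most the latter, which proves the first claim.

For the second, take $P=\Pi(G)$. Then $N_P(G')\preceq N_P(G)=0$, and \eqref{eq:sign} gives $\Pi(G)\preceq\Pi(G')$. Finally, $\Pi(0)=M(0)^{-1}$.
\end{proof}

The monotonicity of $\Pi$ is a form of the Fisher information inequality used in \cite{EU,ZLLS}.

\subsection{Proof of Theorem \ref{th:ext}}

We integrate along paths that are straight in the variable $(P+G)^{-1}$. This choice was suggested by the stochastic proof of the Brascamp--Lieb inequality in \cite{Lehec}. For $P\succ0$ and $G\succeq G_0$, define $\Gamma_{P,G}(s)$, $0\le s\le1$, by
\[
(P+\Gamma_{P,G}(s))^{-1}=(P+G_0)^{-1}-sB_G,\qquad B_G=(P+G_0)^{-1}-(P+G)^{-1}\succeq0 .
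\]
Inversion reverses the matrix order. So this path increases from $G_0$ to $G$, and $\Gamma_{P,G}(s)$ is nondecreasing in $G$. Its derivative in $s$ is $(P+\Gamma)B_G(P+\Gamma)$. By Lemma \ref{lem:grad}, $\nabla e(G)=\frac12[M(G)-(P+G)^{-1}]$. Therefore
\begin{equation}\label{eq:path}
e(G)-e(G_0)=\frac12\tr\Big(B_G\int_0^1N_P(\Gamma_{P,G}(s))\,ds\Big).
\end{equation}

\emph{Choice of $P$:} For $0\le\theta\le1$, let
\[
\Phi_\theta(P)=\int_0^1N_P(\Gamma_{P,G_1}(\theta s))\,ds .
\]
This symmetric matrix is continuous in $(\theta,P)$ for $P\succ0$. By Lemma \ref{lem:N},
\[
N_P(G_1)\preceq\Phi_\theta(P)\preceq N_P(G_0).
\]
So, by \eqref{eq:sign}, every zero of $\Phi_\theta$ satisfies $\Pi(G_0)\preceq P\preceq\Pi(G_1)$. In particular, no $\Phi_\theta$ vanishes on the boundary of the bounded open set
\[
\Omega=\{P=P^\top:\tfrac12\Pi(G_0)\prec P\prec2\Pi(G_1)\},
\]
whose closure lies in the positive definite cone. The map $\Phi_0(P)=N_P(G_0)$ has the single zero $\Pi(G_0)$ in $\Omega$, and its derivative there is the identity. Hence its Brouwer degree on $\Omega$ is one. By homotopy invariance, $\Phi_1$ has a zero $P\in\Omega$. We fix this $P$, which satisfies $\Pi(G_0)\preceq P\preceq\Pi(G_1)$.

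\emph{Inside the interval:} Let $G_0\preceq G\preceq G_1$. Then $\Gamma_{P,G}(s)\preceq\Gamma_{P,G_1}(s)$ for every $s$. By Lemma \ref{lem:N}, the integral in \eqref{eq:path} is $\succeq\Phi_1(P)=0$, with equality for $G=G_1$. Since $B_G\succeq0$, we get $e(G)\ge e(G_0)=e(G_1)$.

\emph{Outside the interval:} If $0\prec G\preceq G_0$, then $\Pi(G)\preceq P$, so $\nabla e(G)\succeq0$. If $G\succeq G_1$, then $\Pi(G)\succeq P$, so $\nabla e(G)\preceq0$. Integrating along the segment from $G$ to $G_0$, or from $G_1$ to $G$, completes the proof. \qed

\subsection{Main Proof}

Let $a$ be the array of any chain with $\E[XX^\top]\preceq S$. We show that it is dominated by an array of the form \eqref{eq:gauss}. The converse then follows from Appendix \ref{app:conv}, Lemma \ref{lem:dom}, and the compactness of the set of matrices $(S_k)$.

Let $X_\epsilon=X+\sqrt\epsilon Z'$, where $Z'$ is an independent standard Gaussian vector. Denote by $\mathcal I_k$, $M_k$ and $\Pi_k$ the functions associated with $(U_k,X_\epsilon)$. Conditioning further on $X$ shows that $M_k(G)\succeq(\epsilon^{-1}I+G)^{-1}\succ0$. The Markov chain gives $M_{k+1}\preceq M_k$, and so $\Pi_{k+1}\succeq\Pi_k$.

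For $1\le k<K$, apply Theorem \ref{th:ext} to $(U_k,X_\epsilon)$ and the interval from $G_{k-1}^*+\epsilon I$ to $G_k^*+\epsilon I$. Call the resulting matrix $P_k$. Then $P_1\succeq M_1(0)^{-1}\succeq(S+\epsilon I)^{-1}$ and
\[
P_k\preceq\Pi_k(G_k^*+\epsilon I)\preceq\Pi_{k+1}(G_k^*+\epsilon I)\preceq P_{k+1},\qquad 1\le k\le K-2 .
\]
So the matrices $S_k^\epsilon=P_k^{-1}$ satisfy $S+\epsilon I\succeq S_1^\epsilon\succeq\cdots\succeq S_{K-1}^\epsilon\succ0$.

Let $w\in\cV_k$ and $v\notin\cV_k$, where the added receiver $0$ has the zero matrix. By \eqref{eq:degG}, $G_w+\epsilon I$ lies in the $k$th interval, and $G_v+\epsilon I$ lies below or above it. Theorem \ref{th:ext} gives
\begin{equation}\label{eq:eps}
\mathcal I_k(G_v+\epsilon I)-\mathcal I_k(G_w+\epsilon I)\le\frac12\log\frac{|I+S_k^\epsilon(G_v+\epsilon I)|}{|I+S_k^\epsilon(G_w+\epsilon I)|}.
\end{equation}
Adding $\sqrt\epsilon Z'$ to the input increases the mutual information at $G_v$ by at most $\frac12\log|I+\epsilon G_v|$. Adding $\epsilon I$ to $G_v$ increases it by at most $\frac\epsilon2\tr(S+\epsilon I)$. Neither step decreases it. Thus $\mathcal I_k(G_v+\epsilon I)\to a_v(k)$ as $\epsilon\to0$.

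Along a subsequence, $S_k^\epsilon\to S_k$ with $S\succeq S_1\succeq\cdots\succeq S_{K-1}\succeq0$. In the limit, \eqref{eq:eps} becomes \eqref{eq:dom} for $1\le k<K$. For $k=0$, \eqref{eq:dom} is the bound $I(X;Y_v)\le\frac12\log|I+SG_v|$. For $k=K$, both arrays vanish. \qed

\section{Proof of Theorem \ref{th:counter}}\label{app:counter}

\subsection{Less Noisy Receivers}

Rates in this subsection are in bits. Let $X\in\mathbb F_2^2$, and define the outputs as follows.
\begin{itemize}
\item $Y_1=(\xi,\xi\cdot X)$, where $\xi$ is uniform over the three nonzero vectors.
\item $Y_3=X$ with probability $2/3$, and $Y_3$ is an erasure otherwise.
\item $Y_2$ is drawn from the channel of $Y_1$ or from that of $Y_3$, with probability $1/2$ each. The receiver knows which.
\end{itemize}
Then $I(X;Y_3)-I(X;Y_2)=I(X;Y_2)-I(X;Y_1)=\frac12\varphi(P_X)$, where
\[
\varphi(P_X)=\tfrac23H(X)-\tfrac13\sum_{\xi\ne0}H(\xi\cdot X).
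\]

We claim that $\varphi$ is concave. Perturb a positive distribution $p$ to $p_x(1+tf_x)$, where $\sum_xp_xf_x=0$, and let $\sigma^2=\sum_xp_xf_x^2$. The six pairs $\{x,y\}$ of distinct inputs are the fibers of the three functionals. So the second derivative of $\varphi$ at $t=0$ is a positive multiple of
\[
\sum_{\{x,y\}}\frac{(p_xf_x+p_yf_y)^2}{p_x+p_y}-2\sigma^2
=\sigma^2-\sum_{\{x,y\}}\frac{p_xp_y(f_x-f_y)^2}{p_x+p_y}.
\]
This is nonpositive, because $p_x+p_y\le1$ and $\sum_{\{x,y\}}p_xp_y(f_x-f_y)^2=\sigma^2$.

Put $\varphi_U=\E\,\varphi(P_{X|U})$. Then $I(U;Y_{k+1})-I(U;Y_k)=\frac12[\varphi(P_X)-\varphi_U]\ge0$, which is the less noisy order. Since $\varphi$ is concave and invariant under translations of $X$, its maximum is $1/3$, at the uniform distribution. Hence \eqref{eq:layer} implies
\[
R_2+R_3\le\tfrac12(\varphi_{U_1}-\varphi_{U_2})+\tfrac12\varphi_{U_2}\le\tfrac16 .
\]

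Now take two channel uses as one, with independent uniform inputs $X$ and $X'$. Let $U_1$ be constant, $U_2=X+X'$ and $U_3=(X,X')$. In the two uses, a receiver learns independent random subspaces $E$ and $E'$ of linear functionals. Therefore
\[
I(U_2;Y_k,Y_k')=\E\dim(E\cap E'),\qquad I(U_3;Y_k,Y_k')=2\,\E\dim E .
\]
For $k=2$, the subspace $E$ is the full space with probability $1/3$, and is each of the three lines with probability $1/6$. The values are
\[
\begin{array}{c|ccc}
 & k=1&k=2&k=3\\ \hline
36\,I(U_2;Y_k,Y_k')&12&23&32\\
36\,I(U_3;Y_k,Y_k'|U_2)&60&61&64
\end{array}
\]
Both rows increase, so \eqref{eq:star} holds, with $r_1=0$, $r_2=23/36$ and $r_3=64/36$. We get $F_1(2)=11/36$, $F_2(3)=3/36$ and $F_1(3)=15/36$. By Proposition \ref{prop:ach}, the rates $(0,11/72,3/72)$ per use of the original channel are achievable with strong layered secrecy. Their sum is $7/36$. \qed

\subsection{Pairwise Degraded Groups}

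Rates in this subsection are in nats. Let $S=I$ and
\[
B=\frac12\begin{pmatrix}27&-15&-15\\-15&11&7\\-15&7&11\end{pmatrix},\qquad
B^{-1}=\begin{pmatrix}1&5/6&5/6\\5/6&1&1/2\\5/6&1/2&1\end{pmatrix},\qquad \beta=\tr B=\frac{49}2 .
\]
Let $s>0$ be small, and let $e_1,e_2,e_3$ be the standard basis. Group $\cV_1$ has three receivers, with $G_i=se_ie_i^\top$. Group $\cV_2$ has four receivers, with $G_J=sJBJ$ for $J=\diag(1,\pm1,\pm1)$. Since $B\succ0$ and $(B^{-1})_{ii}=1$, we have $G_i\preceq G_J$ for all $i$ and $J$. Put $C=\frac12\log|I+sB|$ and $\mu=\beta/(1+s\beta)$, which exceeds one for small $s$.

\emph{The Gaussian region:} Write $S_1=I-\Lambda$ with $0\preceq\Lambda\preceq I$. For each $i$,
\[
r_1\le\frac12\log\frac{1+s}{1+s-s\Lambda_{ii}}\le\frac{s\Lambda_{ii}}2 .
\]
By the concavity of $\log|\cdot|$ and the bound $G_J\preceq s\beta I$, for each $J$,
\[
r_2\le C-\tfrac12\tr\big(\Lambda G_J(I+G_J)^{-1}\big)\le C-\frac{s\tr(\Lambda JBJ)}{2(1+s\beta)} .
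\]
The average of $JBJ$ over $J$ is the diagonal part of $B$. Averaging thus gives $r_2\le C-\mu r_1$. The region of Theorem \ref{th:mimo} has $R_1\le r_1$ and $R_1+R_2\le r_1+r_2$, so it lies in the half-plane
\begin{equation}\label{eq:half}
\mu R_1+R_2\le C .
\end{equation}

\emph{A better code:} We send information through the covariance of the input. Let $D=\frac14\diag(2,-3,-3)$ and $\Lambda=\frac{5s}{32}e_1e_1^\top$, and let $\sigma$ be a uniform sign. Given $\sigma$, let $X'\sim\mathcal N(0,\Lambda)$ and $X''\sim\mathcal N(0,I-\Lambda+\sigma D)$ be independent. Put $U=(\sigma,X')$ and $X=X'+X''$. Then $\E[XX^\top]=I$. Every receiver in $\cV_2$ can decode whatever a receiver in $\cV_1$ can. So ordinary superposition coding achieves $R_1=\min_iI(U;Y_i)$ and $R_2=\min_JI(X;Y_J|U)$.

We have $\tr(BDBD)=\sum_{i,k}B_{ik}^2D_{ii}D_{kk}=9$. The terms that are odd in $\sigma$ average to zero, so for every $J$,
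\begin{align*}
I(X;Y_J|U)&=\E\,\tfrac12\log|I+G_J(I-\Lambda+\sigma D)|\\
&=C-\tfrac s2\tr(B\Lambda)-\tfrac{s^2}4\tr(BDBD)+O(s^3)=C-\tfrac{423}{128}s^2+O(s^3).
\end{align*}

The scalar output $Y_i$ is an equal mixture of the laws $\mathcal N(0,1+s\pm sD_{ii})$. With $x=sD_{ii}/(1+s)$, its $\chi^2$ divergence from $\mathcal N(0,1+s)$ is
\[
\tfrac12\big[(1-x^2)^{-1/2}+(1+x^2)^{-1/2}\big]-1=O(s^4).
\]
Relative entropy is at most the $\chi^2$ divergence, so $h(Y_i)=\frac12\log(2\pi e(1+s))-O(s^4)$. Given $U$, the output is Gaussian with variance $1+s-s\Lambda_{ii}+\sigma sD_{ii}$. Therefore, for each $i$,
\[
I(U;Y_i)=\tfrac s2\Lambda_{ii}+\tfrac{s^2}4D_{ii}^2+O(s^3)=\tfrac9{64}s^2+O(s^3).
\]
It follows that
\[
\mu R_1+R_2=C+\frac{441-423}{128}s^2+O(s^3),
\]
which violates \eqref{eq:half} for all sufficiently small $s$. \qed

\end{document}
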